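# Removal of Singularities by an Extremal Conformal Factor

Claude

*Autonomous unpublished manuscript*

**Contents.** 1 Introduction. 2 The Background Metric. 3 From Obstacles to Free Minimizers.

## 1 Introduction

Lohkamp [L2] proved that the singular set of a compact area minimizing hypersurface in a manifold of positive scalar curvature can be exchanged for a minimal boundary by a conformal deformation. We give a short proof of this theorem and of its extensions. The deformation solves a finite dimensional maximum problem, and we never need to know the shape of the singular set.

### 1.1 Statement and Discussion of Results

Let $H^n\subset M^{n+1}$ be a compact connected hypersurface with singular set $\Sigma$. On $N=H\setminus\Sigma$ we have the induced metric $g$, its scalar curvature $R$ and the second fundamental form $A$. The classes of hypersurfaces are defined in Ch. 1.3.

**Theorem 1.** *Let $H^n$, $n\ge2$, be a compact area minimizer without boundary in a $\mathrm{scal}>0$-manifold $M^{n+1}$. Then every neighborhood $W$ of $\Sigma$ contains an open neighborhood $U$ of $\Sigma$ with the following property.*

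$(*)$ *On an open set $Y$ with $H\setminus U\subset Y\subset N$ there is a smooth $\mathrm{scal}>0$-metric, **conformal** to $g$, in which $\partial U$ is **locally area minimizing**.*

*If $\Sigma\ne\emptyset$, it is enough that $\mathrm{scal}_M\ge0$.*

Here $\partial U$ minimizes area among all boundaries obtained by changing $U$ inside a fixed neighborhood of $\partial U$. So $\partial U$ is a smooth minimal hypersurface outside a set of dimension at most $n-8$, and the dimensional descent can continue in the smooth manifold $Y$.

**Variations and Extensions.** The same proof treats hypersurfaces with boundary and almost minimizers.

**Theorem 2.** *Theorem 1 also holds when $H$ has a boundary with $\partial H\cap\Sigma=\emptyset$. The new metric is smooth and has $\mathrm{scal}>0$ up to $\partial H$, and the boundary of $H\setminus U$ is the disjoint union of $\partial H$ and the **minimal** hypersurface $\partial U$.*

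For $n\ge3$ we write
$$L=-\Delta+c_nR,\qquad c_n=\frac{n-2}{4(n-1)}<\frac14,\qquad Q(\phi)=\int_N|\nabla\phi|^2+c_nR\,\phi^2 .$$
A *test function* is a Lipschitz function with compact support in $N$ that vanishes on $\partial H$. Let $\langle A\rangle$ be any positive function on $N$ such that $\langle A\rangle\ge|A|$ and $1/\langle A\rangle$ is Lipschitz for the intrinsic distance. The $\mathcal S$-transforms of [L1] are examples. As in [L2], $L$ is called **$\mathcal S$-adapted** if there is a $\lambda>0$ with
$$Q(\phi)\ge\lambda\int_N\langle A\rangle^2\phi^2\quad\text{for all test functions }\phi.\tag{1}$$

**Theorem 3.** *Let $H^n\subset M^{n+1}$ be a compact almost minimizer, possibly with a boundary disjoint from $\Sigma$, whose conformal Laplacian is $\mathcal S$-adapted. Then the conclusions of Theorems 1 and 2 hold.*

**Earlier Work.** These are the three theorems of [L2]. The proof there rests on hyperbolic unfoldings and boundary potential theory [L3, L4], and on the Ahlfors regularity and Poincaré inequality of a conformally deformed singular space [L1]. Deformations are built on product cones, trimmed, and carried to $H$ along self-similar covers. None of these results is used here. We do keep two ideas of [L2]: to deform by a sum of local bumps, and to confine $\partial U$ to $W$ by a competitor of small area.

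The closest precedent for our main step is the work of Jauregui [J], related to the conformal conjecture of [BJ]. He maximizes the least area enclosing a given boundary over harmonic conformal factors with a bound on the boundary area, aiming at an enclosure that is minimal. Our problem is a penalized, finite dimensional relative of his. Horizons around *smooth* submanifolds of codimension at least three were obtained from superposed Green's functions in [Sc, DL].

The recent descent schemes [BHHSZ, BW, BZ] send $\Sigma$ to infinity, and in high dimensions they work with a weighted scalar curvature. They reach many applications of Theorem 1 by this different route. We know of no proof of Theorems 1–3 themselves other than that of [L2].

### 1.2 Overview of the Argument

**Basic Strategy.** If $u>0$ and $Lu>0$, then $u^{4/(n-2)}g$ has $\mathrm{scal}>0$. The area of a hypersurface in this metric is $\int u^q$, where we set
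$$q=\frac{2(n-1)}{n-2},\qquad q'=\frac q{q-1}=\frac{2(n-1)}n .$$
We fix one such function $\psi$. We line a very thin neighborhood of $\Sigma$ with balls $B_j$ of radius $t$ and regard the result as an obstacle. Each ball gets a supersolution $w_j$ with $w_j\ge1$ near $B_j$. Let $\mu(a)$ be the least area needed to enclose the obstacle when $u=\psi+\sum a_jw_j$. We choose the coefficients $a_j\ge0$ so as to maximize
$$\mu(a)-\varepsilon\,t^{n-1}\sum_ja_j^q .$$
At a maximum, raising $a_j$ gains no more than it costs. This forces a minimizing enclosure to have area at most $\varepsilon t^{n-1}$ near $B_j$. By the usual density estimate it then stays away from $B_j$ altogether.

**Technical Details.** The maximum exists if the $w_j$ have little effect far from $\Sigma$. Green's formula bounds this effect by the integral of $\psi^{q'}$ near $\Sigma$. Two rough estimates make it small: the region where $H$ is not graphical at scale $t$ has volume $O(t^6)$, and $\psi\in L^4$.

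**Organization of the Paper.** Ch. 1.3 collects the local facts. Ch. 2 proves the two estimates, and Ch. 3 solves the maximum problem. The smooth case is classical and is dealt with at the very end. Until then we assume $\Sigma\neq\emptyset$, so that $n\ge7$.

### 1.3 Almost Minimizers and their Regularity Scale

We write $P$ for perimeter. An **almost minimizer** is a compact connected set $H\subset M$ that, away from $\partial H$, is locally the boundary of a Caccioppoli set $E$ with
$$P(E;\mathbf B)\le P(E';\mathbf B)+c\,r^{n+\gamma}\quad\text{whenever }E\,\triangle\,E'\Subset\mathbf B .$$
Here $\mathbf B$ is any small ball of radius $r$, and $c\ge0$, $\gamma>0$ are fixed. As in [L1] we require that $N$ is smooth, up to $\partial H$, with bounded mean curvature. Finite smoothness, such as the $C^5$ of [L1], only affects the smoothness of the conformal factor. The class $\mathcal G^c$ of [L1] carries a further condition on the convergence to tangent cones, which we do not need.

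An **area minimizer** is a two-sided $H$ with $c=0$ whose area does not decrease under small deformations supported in $N\setminus\partial H$. Multiplicities play no role, since the support of a mass minimizing current of codimension one is locally a minimizing boundary [Si].

We embed a neighborhood of $H$ in $M$ isometrically into some $\mathbb R^\ell$ and set $B_r(x)=\{y\in H:|y-x|<r\}$. We use the following standard facts.

**(F1)** [Ta, Al] We have $\mathrm{vol}\,B_r(x)\le Cr^n$. If $r_i\to0$ and $x_i\in H$ approach $\Sigma$, then a subsequence of $H_i=(H-x_i)/r_i$ converges locally in Hausdorff distance to an area minimizing boundary $H_\infty$ in a subspace $\mathbb R^{n+1}$. We call this a **blow-up**. Near each regular point of $H_\infty$, the $H_i$ are eventually single regular graphs converging in $C^1$. Their mean curvatures tend to zero uniformly, so by the interior $L^p$-estimates [GT, Th. 9.11] they also converge in $W^{2,p}$ for every $p<\infty$.

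**(F2)** [Gi, BG] The singular set of $H_\infty$ has Hausdorff dimension at most $n-7$, and $H_\infty$ is regular wherever it is a Lipschitz graph. Its regular part is connected and stable.

Call $B_r(x)$ *graphical* if it misses $\Sigma$ and lies in the graph of a $\frac1{10}$-Lipschitz map over an $n$-plane. In the spirit of [CN], we define the **regularity scale**
$$\delta(x)=\tfrac1{100}\sup\{r\le1: B_r(x)\text{ is graphical}\}\ \text{ on }N,\qquad\delta=0\ \text{ on }\Sigma .$$
It is $\frac1{100}$-Lipschitz on $H$ and positive on $N$. So the sets $\{\delta\ge t\}$, $t>0$, are compact, and the sets $\{\delta<t\}$ form a neighborhood basis of $\Sigma$.

**Lemma 1.1 (Regular Points).** *In a blow-up, let $y_i\in H$ and $(y_i-x_i)/r_i\to y$. Then $y$ is a regular point of $H_\infty$ if and only if $\liminf\delta(y_i)/r_i>0$. If $H_\infty$ is a hyperplane, then $\delta(x_i)/r_i\to\infty$.*

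**Proof.** If the lower limit is positive, then near $y$ the set $H_\infty$ is a limit of $\frac1{10}$-Lipschitz graphs, so it is regular by (F2). The other assertions follow from the graphical convergence in (F1). ∎

**Lemma 1.2 (Comparison of Scales).** *Let $\varrho>0$ be Lipschitz on $N$ for the intrinsic distance, with $|A|\le1/\varrho$. Then $\varrho\le C\delta$ for some $C$.*

**Proof.** Otherwise $\varrho(x_i)/\delta(x_i)\to\infty$ along some sequence, which must approach $\Sigma$. Blow up with $r_i=\delta(x_i)$. By Lemma 1.1, the origin is a regular point of $H_\infty$.

Any other regular point can be joined to $0$ by a path of regular points. A neighborhood of this path is approximated by pieces of $H_i$ at bounded intrinsic distance from $0$. On these pieces $\varrho/r_i\to\infty$, so their second fundamental forms tend to zero. Hence $H_\infty$ is a hyperplane, and Lemma 1.1 contradicts $\delta(x_i)/r_i=1$. ∎

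**Lemma 1.3 (Local Geometry).** *There are $t_*,C_0>0$ such that the following holds for all $x\in N$ with $r:=\delta(x)\le t_*$.*

1. *$B_{10r}(x)$ misses $\Sigma\cup\partial H$. It has a $2$-bi-Lipschitz map onto the Euclidean $n$-ball of radius $10r$ that preserves the distance to the center.*
2. *There is a smooth $\zeta_x:N\to[0,1]$, equal to $1$ on $B_{4r}(x)$ and to $0$ outside $B_{5r}(x)$, with $L\zeta_x\le C_0r^{-2}\zeta_x$.*
3. *If $v\ge0$ and $|Lv|\le6C_0r^{-2}v$ on $B_{5r}(x)$, then $\sup v\le C_1\inf v$ on $B_{4r}(x)$, where $C_1$ does not depend on $x$ or $v$.*

**Proof.** (1) Choose $t_*$ so small that $B_{100r}(x)$ misses $\partial H$. Then $B_{10r}(x)$ is part of a $\frac1{10}$-Lipschitz graph over a full disc of radius $90r$. With $\pi$ the projection to the plane of this disc, take the map $y\mapsto|y-x|\,\pi(y-x)/|\pi(y-x)|$.

(2) Let $d=|\cdot-x|$. On $\{4r\le d\le5r\}$ we have $\frac12\le|\nabla d|\le1$ by graphicality, and $\Delta d\le C/r$ because the mean curvature is bounded. By the Gauss equation, $R$ is bounded above on $N$.

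Put $\zeta_x=b(d/r)$. Here $b$ is smooth and nonincreasing, $b=1$ on $[0,4]$, $b(s)=e^{-1/(5-s)}$ just below $5$, and $b=0$ from $5$ on. Then
$$-r^2\Delta\zeta_x\le-b''\,|\nabla d|^2+C|b'| .$$
The right hand side is negative just below $5$, because there $b''/|b'|\to\infty$. On the rest of $[0,5)$ it is bounded, while $b$ has a positive lower bound.

(3) We have $r\,\|R\|_{L^n(B_{10r}(x))}\le C$. Otherwise we blow up a sequence of counterexamples with $r_i=\delta(x_i)$. By Lemma 1.1 the limit is regular in the closed ball of radius $10$, and the $W^{2,2n}$-convergence there gives a contradiction.

So in the chart (1), rescaled by $1/r$, the function $v$ solves an equation $\operatorname{div}(a\nabla v)=Vv$ with uniformly elliptic bounded measurable $a$ and with $\|V\|_{L^n}\le C$. Nonnegative solutions of such equations satisfy a Harnack inequality whose constant depends only on these bounds [St]. ∎

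## 2 The Background Metric

This chapter produces the function $\psi$. We estimate the volume of $\{\delta\le t\}$, show that $Q$ stays essentially positive when a quarter of its gradient term is removed, and deduce that $\psi\in L^4$.

### 2.1 Volume Near the Singular Set

For area minimizers the next estimate is contained in [CN]. The exponent we need follows from a standard covering argument.

**Lemma 2.1 (Volume).** *$\mathrm{vol}\{\delta\le t\}\le Ct^6$ for all $t>0$.*

**Proof.** We claim that there is a $\tau\in(0,1)$ with the following property. For all $x\in H$ and $r\le\tau$, the set $\{\delta\le\tau r\}\cap B_r(x)$ can be covered by finitely many balls $B_{\rho_k}(z_k)$ with $\sum\rho_k^{n-6}\le\frac12r^{n-6}$.

Otherwise there are counterexamples $(x_i,r_i)$ for a sequence $\tau_i\to0$, and we blow up. By (F2), the singular points of $H_\infty$ in the closed unit ball are covered by finitely many open balls, centered on $H_\infty$, with $\sum\rho_k^{n-6}\le\frac12$. Move their centers to nearby points of $H_i$. For large $i$, these balls cover the rescaled set $\{\delta\le\tau_ir_i\}\cap B_{r_i}(x_i)$. Indeed, uncovered points would subconverge to a regular point, against Lemma 1.1. This contradiction proves the claim.

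Now start from a fixed finite cover of $H$ by balls of radius $\tau$. As long as some ball has radius $r>t/\tau$, replace it by the balls from the claim. The set $\{\delta\le t\}$ remains covered, and $\sum\rho_k^{n-6}$ does not increase. Each replacement shrinks radii by a definite factor, so the process ends with all $\rho_k\le t/\tau$. Hence
$$\mathrm{vol}\{\delta\le t\}\le C\sum\rho_k^n\le C(t/\tau)^6\sum\rho_k^{n-6}\le Ct^6 .\qquad∎$$

### 2.2 Spectral Estimates

Almost minimizers need not be stable. The following substitute is used only for Theorem 3.

**Lemma 2.2 (Almost Stability).** *For every $\theta>0$ there are a compact $K\subset N$ and a constant $C$ such that, for all test functions,*
$$S(\phi):=\int_N2|\nabla\phi|^2+R\,\phi^2\ \ge\ -\theta\int_N\delta^{-2}\phi^2-C\int_K\phi^2 .$$

**Proof. Step 1 (One Scale).** Fix $\Gamma>1$. We claim that for all sufficiently small $\rho$,
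$$S(\phi)\ge-\tfrac\theta2\,\rho^{-2}\int\phi^2\quad\text{if }\ \operatorname{supp}\phi\subset B_\rho(x)\cap\{\rho/\Gamma\le\delta\le\rho\}\text{ for some }x\in H.\tag{2}$$
Otherwise we blow up counterexamples $\phi_i$ at $(x_i,\rho_i)$. By Lemma 1.1, their supports subconverge to a compact set of regular points. So we may view the $\phi_i$ as functions with support in a fixed relatively compact open subset of the regular part of $H_\infty$.

On this set the metrics converge uniformly. By (F1) and the Gauss equation, the scalar curvatures converge to $-|A_\infty|^2$ in $L^n$. The Hölder and Sobolev inequalities, and then the stability of $H_\infty$, give in the rescaled metrics
$$S(\phi_i)\ge(2-o(1))\int|\nabla\phi_i|^2-\int|A_\infty|^2\phi_i^2-o(1)\int\phi_i^2\ge-o(1)\int\phi_i^2 .$$
This is a contradiction.

**Step 2 (Localization).** Choose $\chi\in C_c^\infty((-1,1))$ with $\sum_{k\in\mathbb Z}\chi(\cdot+k)^2=1$. For $T\ge1$ and $k\ge0$ set
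$$\chi_k=\chi(k+T^{-1}\log\delta),\qquad\rho_k=Te^{(1-k)T}.$$
On the support of $\chi_k$ we have $\rho_k/(Te^{2T})\le\delta\le\rho_k/T$. Rescaling a periodic partition of unity of $\mathbb R^\ell$, we find functions $\xi_{kl}$ on $H$, each supported in a ball of radius $\rho_k$, with $\sum_l\xi_{kl}^2=1$ and $\sum_l|\nabla\xi_{kl}|^2\le C\rho_k^{-2}$.

The products $f_{kl}=\chi_k\xi_{kl}$ satisfy $\sum f_{kl}^2=1$ and $\sum|\nabla f_{kl}|^2\le CT^{-2}\delta^{-2}$, with $C$ independent of $T$. Expanding the squares gives the IMS localization formula
$$S(\phi)=\sum_{k,l}S(f_{kl}\phi)-2\int\phi^2\sum_{k,l}|\nabla f_{kl}|^2 .$$
Fix $T$ so large that the last term is at least $-\frac\theta2\int\delta^{-2}\phi^2$. For all large $k$, apply (2) with $\Gamma=Te^{2T}$ and use $\rho_k^{-2}\le\delta^{-2}$. The terms with the remaining $k$ are supported in a fixed compact set $K$, on which $R$ is bounded. ∎

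**Proposition 2.3 (Coercivity).** *Under the hypotheses of any of Theorems 1–3, there are $\lambda,C>0$ and a compact $K\subset N$ such that, for all test functions,*
$$Q(\phi)\ge\lambda\int_N\phi^2,\qquad Q(\phi)-\frac14\int_N|\nabla\phi|^2\ge\lambda\int_N\phi^2-C\int_K\phi^2 .\tag{3}$$

**Proof. Area minimizers.** As in [SY], stability and the Gauss equation give
$$\int|\nabla\phi|^2+\tfrac12R\,\phi^2\ge\tfrac12\int(\mathrm{scal}_M+|A|^2)\,\phi^2 .\tag{4}$$
Multiplying by $2c_n<\frac12$, we get
$$Q(\phi)-\frac14\int|\nabla\phi|^2\ge\frac14\int|\nabla\phi|^2+c_n\int(\mathrm{scal}_M+|A|^2)\,\phi^2 .$$
For $\mathrm{scal}_M>0$ this proves (3).

For $\mathrm{scal}_M\ge0$ it remains to show that $\int\phi^2\le C\int|\nabla\phi|^2+|A|^2\phi^2$. Otherwise there are $\phi_i$ with $\|\phi_i\|_2=1$ for which the right hand integral tends to zero. The Michael–Simon inequality $\|\phi\|_{2n/(n-2)}\le C\|\phi\|_{W^{1,2}}$ [MS], the finiteness of the volume and Rellich's theorem give a subsequence converging in $L^2(N)$. The limit $\phi\ne0$ is locally constant and satisfies $\phi A=0$. The regular part of a connected stationary hypersurface with $\mathcal H^{n-2}(\Sigma)=0$ is connected [I, Th. A]. So $A\equiv0$. Now Lemma 1.2 with $\varrho\equiv1$ gives $\Sigma=\emptyset$, which we have excluded.

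**Almost minimizers.** By (1) and Lemma 1.2 with $\varrho=1/\langle A\rangle$, we have $Q(\phi)\ge\lambda'\int\delta^{-2}\phi^2$ for some $\lambda'>0$. Moreover,
$$Q(\phi)-\frac14\int|\nabla\phi|^2=\alpha\,Q(\phi)+\beta\,S(\phi),\qquad\alpha=\frac{3-8c_n}{4-8c_n}>\frac12,\quad0<\beta=\frac{c_n}{4-8c_n}<\frac18 .$$
Lemma 2.2 with $\theta=\lambda'$ and the bound $\delta\le1$ give (3). ∎

By a *domain* we mean a compact smooth domain $D\subset N$ that contains $\partial H$. By (3), the first Dirichlet eigenvalue of $L$ on a domain is positive. So the Dirichlet problem is solvable there, and the **comparison principle** holds: if $Lv\ge0$ on $D$ and $v\ge0$ on $\partial D$, then $v\ge0$.

### 2.3 An Integrable Supersolution

**Proposition 2.4 (Background Factor).** *There is a smooth $\psi>0$ on $N$ with $1\le L\psi\le3$ and, as $t\to0$,*
$$\int_{\{\delta\le t\}}\psi^q=o(t),\qquad\int_{\{\delta\le t\}}\psi^{q'}=o(t^{3-2/n}).\tag{5}$$

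**Proof.** Exhaust $N$ by domains $D_i$, and solve $L\psi_i=2$ on $D_i$ with $\psi_i=0$ on $\partial D_i$. Then $\psi_i\ge0$. The first inequality in (3) gives $\lambda\int\psi_i^2\le2\int\psi_i$, so the $\psi_i$ are bounded in $L^2$. By elliptic estimates, a subsequence converges smoothly on compact subsets of $N$ to a solution $\psi_\infty\ge0$ of $L\psi_\infty=2$. It is positive off $\partial H$, since $\Delta\psi_\infty=-2$ is impossible at an interior zero.

Now multiply the equation by $\psi_i^3$ and put $\phi=\psi_i^2$. The second inequality in (3) gives
$$2\int\psi_i^3=\int3\psi_i^2|\nabla\psi_i|^2+c_nR\,\psi_i^4=Q(\phi)-\frac14\int|\nabla\phi|^2\ge\lambda\int\psi_i^4-C\int_K\psi_i^4 .$$
The last integral is bounded and $N$ has finite volume. So the $\psi_i$ are bounded in $L^4$, and $\psi_\infty\in L^4(N)$.

We obtain $\psi$ by adding to $\psi_\infty$ a small positive multiple of a cut-off function that equals $1$ near $\partial H$. Since $q<3$ and $q'<2$, Hölder's inequality and Lemma 2.1 show that the integrals in (5) are $O(t^{3/2})$ and $O(t^3)$, respectively. ∎

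## 3 From Obstacles to Free Minimizers

From now on we use only Lemma 1.3, the Dirichlet problem on domains, and Proposition 2.4. For a Caccioppoli set $E\subset N$ with reduced boundary $\partial^*E$, we write $P_\omega(E)=\int_{\partial^*E}\omega\,d\mathcal H^{n-1}$. Thus $P_{u^q}$ is the perimeter in the metric $u^{4/(n-2)}g$. Inclusions between Caccioppoli sets are understood up to null sets. We refer to [Ma] for their basic properties.

### 3.1 Clearing Out

The following is De Giorgi's density estimate, in a form adapted to obstacles.

**Lemma 3.1 (Clearing Out).** *There is an $\varepsilon=\varepsilon(n,C_1)>0$ with the following property. Let $r=\delta(x)\le t_*$, and let $\omega>0$ be a continuous weight with $\sup\omega\le C_1^q\inf\omega$ on $B_{4r}(x)$. Suppose that*
$$E\cap B_r(x)=\emptyset,\qquad P_\omega(E)\le P_\omega(E\setminus B_\rho(x))\ \text{ for all }\rho<4r,\qquad P(E;B_{4r}(x))\le\varepsilon r^{n-1}.$$
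*Then $E\cap B_{2r}(x)=\emptyset$.*

**Proof.** Let $V(\rho)=\mathrm{vol}(E\cap B_\rho(x))$. For almost every $\rho<4r$, the second hypothesis and the coarea formula give
$$P(E;B_\rho(x))\le C_1^q\,\mathcal H^{n-1}(E\cap\partial B_\rho(x))\le C_1^q\,V'(\rho).$$
By Lemma 1.3(1), the Euclidean isoperimetric inequalities hold in these balls with constants depending only on $n$. Hence
$$V^{(n-1)/n}\le C\,P(E\cap B_\rho(x))\le C(1+C_1^q)\,V'.$$
If $V(2r)>0$, integration gives $V(4r)\ge c\,r^n$. The complement of $E$ contains $B_r(x)$, so the relative isoperimetric inequality gives $P(E;B_{4r}(x))\ge c'r^{n-1}$, with $c'=c'(n,C_1)>0$. Take $\varepsilon=c'/2$. ∎

### 3.2 Bumps Along a Level Set

For $0<t<t_*/2$, choose a maximal $t$-separated set $x_1,\dots,x_k$ in $\{\delta=t\}$. The balls $B_t(x_j)$ cover $\{\delta=t\}$. The balls $B_{5t}(x_j)$ lie in $\{0.95\,t\le\delta\le1.05\,t\}$, and their overlap is bounded in terms of $\ell$.

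Fix a domain $D\supset\{\delta\ge t/2\}$ and write $\zeta_j=\zeta_{x_j}$. We define the **bumps** $w_j$ by
$$Lw_j=C_0t^{-2}\zeta_j\ \text{ on }D,\qquad w_j=0\ \text{ on }\partial D .$$
For $a\in[0,\infty)^k$ we set
$$u_a=\psi+\sum_ja_jw_j,\qquad\|a\|^q=t^{n-1}\sum_ja_j^q .$$

**Lemma 3.2 (Bumped Factors).** *There is a function $\eta$, with $\eta(t)\to0$ as $t\to0$, such that for every $a$:*

1. *$u_a\ge\psi$ and $Lu_a\ge1$ on $D$. On $B_{4t}(x_j)$ we have $w_j\ge1$ and $u_a\ge a_j$.*
2. *If $t\le r=\delta(x)\le t_*/2$, then $\sup u_a\le C_1\inf u_a$ on $B_{4r}(x)$.*
3. *If $2t\le\sigma\le t_*/2$, then $u_a\le\psi+\sigma^{-n}\eta(t)\|a\|$ on $\{\delta=\sigma\}$.*

**Proof.** (1) By Lemma 1.3(2) and the comparison principle, $w_j\ge\zeta_j\ge0$.

(2) From $w_j\ge\zeta_j$ we get $Lw_j\le2C_0\delta^{-2}w_j$ on $D$. Next let $y\in N$ with $\delta(y)\le t_*$. Since $L(\delta(y)^2\zeta_y/C_0)\le1\le L\psi$, comparison gives $\psi(y)\ge\delta(y)^2/C_0$. So $L\psi\le3C_0\delta^{-2}\psi$ on $\{0<\delta\le t_*\}$. Summing, we have $0\le Lu_a\le6C_0r^{-2}u_a$ on $B_{5r}(x)$, and Lemma 1.3(3) applies.

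(3) Let $v=u_a-\psi$. It is nonnegative and vanishes on $\partial D$, so its outward normal derivative is nonpositive. Green's formula gives
$$\int_Dv\le\int_Dv\,L\psi\le\int_D\psi\,Lv\le C_0t^{-2}\sum_ja_j\int_{B_{5t}(x_j)}\psi .$$
We apply Hölder's inequality on each ball and then to the sum. With the bounded overlap, this gives
$$\int_Dv\le C\,t^{-2+1/q}\,\|a\|\Big(\int_{\{\delta\le2t\}}\psi^{q'}\Big)^{1/q'}=C\,\|a\|\Big(t^{-(3-2/n)}\int_{\{\delta\le2t\}}\psi^{q'}\Big)^{1/q'},$$
because $(2-1/q)\,q'=q'+1=3-2/n$. By (5), the last factor tends to zero with $t$. Finally, if $\delta(x)=\sigma$, then $Lv=0$ on $B_{5\sigma}(x)$. So Lemma 1.3 gives $v(x)\le C\sigma^{-n}\int_Dv$. ∎

### 3.3 The Extremal Conformal Factor

**Theorem 3.3 (Splitting with Boundary).** *Every neighborhood $W$ of $\Sigma$ contains an open neighborhood $U$ of $\Sigma$, with $\overline U\cap\partial H=\emptyset$, for which $(*)$ holds with the metric $u_a^{4/(n-2)}g$ for suitable $t$ and $a$.*

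**Proof. Step 1 (Parameters and Obstacles).** Let $\varepsilon$ be the constant of Lemma 3.1. We choose $s,\kappa,\sigma,t$ in this order.

First take $s\le t_*/2$ with $\{\delta\le s\}\subset W$. Then take $\kappa>0$ with
$$(2\kappa)^q\le\varepsilon s^{n-1}\min_{\{\delta\ge s/2\}}\psi^q .\tag{6}$$
By the coarea formula and (5), $\int_0^\tau P_{\psi^q}(\{\delta>\sigma\})\,d\sigma=o(\tau)$. So there is a $\sigma<s/2$ for which $F_0=\{\delta>\sigma\}$ has finite perimeter and $P_{\psi^q}(F_0)\le\kappa^q$. Finally, take $t<\sigma/2$ so small that
$$\sigma^{-n}\,\eta(t)\,P(F_0)^{1/q}\le\tfrac12\varepsilon^{1/q}.\tag{7}$$

Cover $\{\delta=s\}$ by finitely many balls $B_s(y_i)$ with $\delta(y_i)=s$, and set
$$K^-=\{\delta\ge s\}\cup\bigcup_iB_s(y_i),\qquad K^+=\{\delta\ge t\}\setminus\bigcup_jB_t(x_j).$$
Let $\mathcal F$ be the family of Caccioppoli sets $F$ with $K^-\subset F\subset K^+$. It contains $F_0$ and is closed under finite unions and intersections. It is also closed under removing $B_\rho(x_j)$ for $\rho<4t$, and under adding $B_\rho(y_i)$ for $\rho<4s$.

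Write $P_a=P_{u_a^q}$ and
$$\mu(a)=\min_{F\in\mathcal F}P_a(F).$$
Since $K^+$ is a compact subset of the smooth manifold $N$, the minimum is attained and depends continuously on $a$. A set that attains it will be called an *$a$-minimizer*.

**Step 2 (The Maximum).** We use $F_0$ as a competitor. Minkowski's inequality, Lemma 3.2(3) and (7) give
$$\mu(a)^{1/q}\le\kappa+\tfrac12\varepsilon^{1/q}\|a\|\quad\text{for all }a.\tag{8}$$
So the continuous function
$$J(a)=\mu(a)-\varepsilon\|a\|^q$$
tends to $-\infty$ as $\|a\|\to\infty$, and it attains its maximum on $[0,\infty)^k$. From now on $a$ is a maximum point.

Since $J(a)\ge J(0)\ge0$, we have $\varepsilon^{1/q}\|a\|\le\mu(a)^{1/q}$. Inserting this into (8) gives
$$\mu(a)\le(2\kappa)^q .\tag{9}$$

**Step 3 (Leaving the Inner Obstacle).** Fix $j$. For $\tau>0$, let $a^\tau$ be obtained from $a$ by raising $a_j$ to $a_j+\tau$, and let $F^\tau$ be an $a^\tau$-minimizer. Put $h=(a_j+\tau)^q-a_j^q>0$.

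By Lemma 3.2(1) and the convexity of the $q$-th power, the function $(u_a+\tau w_j)^q-u_a^q$ is nonnegative on $D$ and at least $h$ on $B_{4t}(x_j)$. From $J(a^\tau)\le J(a)$ and $\mu(a)\le P_a(F^\tau)$ we therefore get
$$\varepsilon t^{n-1}h\ \ge\ \mu(a^\tau)-\mu(a)\ \ge\ P_{a^\tau}(F^\tau)-P_a(F^\tau)\ \ge\ h\cdot P(F^\tau;B_{4t}(x_j)).$$
Thus $P(F^\tau;B_{4t}(x_j))\le\varepsilon t^{n-1}$. By Lemma 3.2(2), Lemma 3.1 applies to $F^\tau$ with the weight $u_{a^\tau}^q$. It shows that $F^\tau$ misses $B_{2t}(x_j)$.

Now let $\tau\to0$. Since $P_a(F^\tau)\le\mu(a^\tau)\to\mu(a)$, compactness and lower semicontinuity of the perimeter give an $a$-minimizer $F_j$ that misses $B_{2t}(x_j)$.

The inequality
$$P_a(E\cap E')+P_a(E\cup E')\le P_a(E)+P_a(E')$$
shows that the intersection of two $a$-minimizers is an $a$-minimizer. Hence $F=F_1\cap\dots\cap F_k$ is an $a$-minimizer that misses all the balls $B_{2t}(x_j)$.

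**Step 4 (Leaving the Outer Obstacle).** From (9), (6) and $u_a\ge\psi$ we get $P(F;B_{4s}(y_i))\le\varepsilon s^{n-1}$ for every $i$. By Lemma 3.2(2), Lemma 3.1 applies to $E=N\setminus F$ at $y_i$. So $F$ contains all the balls $B_{2s}(y_i)$.

**Conclusion.** Let $X$ be the support of the measure $\mathrm{vol}|_F$, and let $U=H\setminus X$. Then $U$ is open and
$$\Sigma\subset\{\delta<t\}\subset U\subset\{\delta<s\}\subset W .$$
By Steps 3 and 4, the compact set $\partial U$ lies in the open set
$$Z=\{t<\delta<s\}\setminus\Big(\bigcup_j\overline{B_t(x_j)}\cup\bigcup_i\overline{B_s(y_i)}\Big).$$
Every Caccioppoli set that agrees with $F$ outside $Z$ belongs to $\mathcal F$. So $F$ minimizes perimeter in $Z$, without any constraint, for the metric $u_a^{4/(n-2)}g$. By the regularity theory of perimeter minimizers [Gi], $X$ agrees with $F$ up to a null set, and $\partial U$ is an area minimizing boundary in $Z$.

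On $Y=\{\delta>t/2\}$, which contains $X$ and $\partial H$, the metric is smooth. Its scalar curvature is $c_n^{-1}u_a^{-(n+2)/(n-2)}Lu_a>0$. ∎

**Proof of Theorems 1–3.** For $\Sigma\ne\emptyset$, Proposition 2.3 provides the inequalities (3) in all three cases, and Theorem 3.3 is the assertion.

For $\Sigma=\emptyset$ we take $U=\emptyset$ and argue as in [SY]. If $n\ge3$, then $Q$ is positive definite by (4) or (1). Solve $Lu=1$ with $u=0$ on $\partial H$, add a small positive constant to $u$, and take $u^{4/(n-2)}g$. If $n=2$, do the same with the operator $-\Delta+\frac12R$, which is positive by (4). The metric $u^2g$ then has scalar curvature $2u^{-3}(-\Delta u+\frac12Ru)+2u^{-4}|\nabla u|^2>0$. ∎

**Remark 3.4 (Other Singular Sets).** Let $\Sigma$ be any compact subset of a closed $\mathrm{scal}>0$-manifold of dimension $n\ge3$ whose $t$-neighborhoods have volume $o(t^{3-2/n})$. With $\delta=\frac1{100}\mathrm{dist}(\cdot,\Sigma)$ and the bounded solution $\psi$ of $L\psi=1$, Lemma 1.3 and (5) are immediate. So Theorem 3.3 holds for such sets too. The threshold $3-2/n$ for the codimension also appears, for different conclusions, in [BZ, KWW].

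## References

[Al] W. Allard, On the first variation of a varifold, Ann. of Math. 95 (1972), 417–491.

[BG] E. Bombieri, E. Giusti, Harnack's inequality for elliptic differential equations on minimal surfaces, Invent. Math. 15 (1972), 24–46.

[BHHSZ] Y. Bi, T. Hao, S. He, Y. Shi, J. Zhu, A proof for the Riemannian positive mass theorem up to dimension 19, arXiv:2603.02769.

[BJ] H. Bray, J. Jauregui, A geometric theory of zero area singularities in general relativity, arXiv:0909.0522.

[BW] S. Brendle, Y. Wang, A dimension descent scheme for the positive mass theorem in arbitrary dimension, arXiv:2604.08473.

[BZ] Y. Bi, J. Zhu, Positive scalar curvature obstructions via singular dimension descent, arXiv:2606.20528.

[CN] J. Cheeger, A. Naber, Quantitative stratification and the regularity of harmonic maps and minimal currents, Comm. Pure Appl. Math. 66 (2013), 965–990.

[DL] M. Dahl, E. Larsson, Outermost apparent horizons diffeomorphic to unit normal bundles, arXiv:1606.08418.

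[Gi] E. Giusti, Minimal Surfaces and Functions of Bounded Variation, Birkhäuser, 1984.

[GT] D. Gilbarg, N. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

[I] T. Ilmanen, A strong maximum principle for singular minimal hypersurfaces, Calc. Var. PDE 4 (1996), 443–467.

[J] J. Jauregui, Invariants of the harmonic conformal class of an asymptotically flat manifold, arXiv:1010.4268.

[KWW] M. Khuri, Jian Wang, Jinmin Wang, Riemannian positive mass theorem in all dimensions in the presence of low-codimension singularities, arXiv:2606.23529.

[L1] J. Lohkamp, Scalar curvature splittings I: Minimal factors, arXiv:2012.12223.

[L2] J. Lohkamp, Scalar curvature splittings II: Removal of singularities, arXiv:2203.15531.

[L3] J. Lohkamp, Hyperbolic unfoldings of minimal hypersurfaces, arXiv:1805.02180.

[L4] J. Lohkamp, Potential theory on minimal hypersurfaces I, II, arXiv:1810.03153, arXiv:1810.03154.

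[Ma] F. Maggi, Sets of Finite Perimeter and Geometric Variational Problems, Cambridge University Press, 2012.

[MS] J. Michael, L. Simon, Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb R^n$, Comm. Pure Appl. Math. 26 (1973), 361–379.

[Sc] F. Schwartz, Existence of outermost apparent horizons with product of spheres topology, arXiv:0704.2403.

[Si] L. Simon, A strict maximum principle for area minimizing hypersurfaces, J. Differential Geom. 26 (1987), 327–335.

[St] G. Stampacchia, Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus, Ann. Inst. Fourier 15 (1965), 189–257.

[SY] R. Schoen, S.-T. Yau, On the structure of manifolds with positive scalar curvature, Manuscripta Math. 28 (1979), 159–183.

[Ta] I. Tamanini, Regularity results for almost minimal oriented hypersurfaces in $\mathbb R^n$, Quaderni Dip. Mat. Univ. Lecce 1, 1984.
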